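# Inscribing smooth knots with simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simplex inscribes a $k$-dimensional knot if some similar copy of it has all its vertices on the knot. We prove that every smooth $k$-dimensional knot, in any codimension, is inscribed by every simplex of dimension $k+1$, with one vertex at any given point. The same holds for every closed Riemannian $k$-manifold.

---

By a *$k$-knot* we mean a closed connected $k$-dimensional submanifold $K$ of $\mathbb R^n$, where $k\ge 1$. No restriction is placed on $n$ or on the topological type of $K$. Let $T$ be a simplex with affinely independent vertices $v_0,\dots,v_m$, and put $a_{ij}=\|v_i-v_j\|$. We say that $K$ is *inscribed by $T$* if there are points $x_0,\dots,x_m$ on $K$ and a number $t>0$ such that $\|x_i-x_j\|=t\,a_{ij}$ for all $i,j$. A round $k$-sphere lies in $\mathbb R^{k+1}$, so it is not inscribed by any simplex with $m>k+1$. The question is whether this is the only obstruction, that is, whether every $k$-knot is inscribed by every $(k+1)$-simplex.

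For curves much is known. Meyerson [10] and E. Kronheimer and P. Kronheimer [7] showed that a simple closed plane curve is inscribed by every triangle. Wu [12] showed that a smooth knot is inscribed by an equilateral polygon with any number of edges and with one vertex at any given point. See Matschke [9] for other edge ratios, and Gupta and Rubinstein-Salzedo [6] for triangles at a point of differentiability.

In higher dimensions, Gromov [4] proved that a $C^1$ sphere of codimension one is inscribed by every simplex of the ambient dimension, even by a homothetic copy. Cantarella, Denne and McCleary [2] described the family of all inscribed copies for a dense class of such spheres. In higher codimension the results we know concern special tetrahedra on surfaces. Blagojević and Ziegler [1] found, on any embedded $2$-sphere, a tetrahedron in which two opposite edges are equal and the other four are equal. See also [9]. It does not seem to have been known whether every smooth closed surface in $\mathbb R^4$ contains the vertices of a regular tetrahedron.

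When $k=1$ there is a short argument. Suppose $a_{02}<a_{01}$, and move $x_2$ along $K$ from $x_0$ to a point farthest from $x_0$. Consider all positions of $x_1$ for which the two distances to $x_0$ have the correct ratio. Such positions cease to exist before $x_2$ arrives. Hence, in general position, the pairs $(x_1,x_2)$ contain an arc with both ends at $(x_0,x_0)$. Near one end the two points lie on the same side of $x_0$ and are too close together. Near the other they lie on opposite sides and are too far apart. Somewhere between, they form the required triangle with $x_0$. This is the familiar mountain-climbing argument [11]. It does not extend directly to $k\geq2$, because the set of positions available to a vertex may break up or disappear as the earlier vertices move.

We show that the answer is nevertheless positive in all dimensions. The vertices are placed one at a time along paths, as in Yamabe and Yujobô's proof [13] of the generalized Kakutani theorem on orthonormal frames. In their theorem all the vertices play the same role. Here they do not, and the new point is to decide their order during the proof: at each stage we place the vertex which can travel farthest. Only transversality and the classification of $1$-manifolds are needed; see [5]. The result cannot hold for all continuous knots, and we do not settle the case of continuous hypersurfaces. See Remark 7 and Conjecture 8.

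**Theorem 1.** *Let $K\subset\mathbb R^n$ be a smooth $k$-knot, let $x_0\in K$, and let $T$ be any simplex with vertices $v_0,\dots,v_{k+1}$. Then $K$ is inscribed by $T$, with $v_0$ placed at $x_0$.*

*Moreover, if $v_{k+1}$ is a vertex nearest to $v_0$, and $\beta$ is any path in $K$ from $x_0$ to a point of $K$ farthest from $x_0$, then $v_{k+1}$ may be placed on $\beta$.*

*Proof.* We first put the problem in a form suitable for induction. Let $m\ge2$, and let $G=(g_{ij})$ be a positive definite symmetric $m\times m$ matrix with $g_{ii}=1$. Note that $|g_{ij}|<1$ for $i\ne j$. A *$G$-system* consists of the following.

(a) Compact smooth manifolds $N_1,\dots,N_m$ of dimension $m-1$, not necessarily connected. The boundary of each is identified with the unit sphere $S^{m-2}\subset\mathbb R^{m-1}$.

(b) Continuous functions $h_i:N_i\to[0,\infty)$ with $h_i^{-1}(0)=\partial N_i$.

(c) Continuous functions $F_{ij}:N_i\times N_j\to\mathbb R$ for $i\neq j$, with $F_{ij}(y,z)=F_{ji}(z,y)$, such that
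$$F_{ij}(u,w)=u\cdot w-g_{ij}\qquad\text{for }u\in\partial N_i,\ w\in\partial N_j .$$

A point $(y_1,\dots,y_m)\in N_1\times\dots\times N_m$ is an *$\epsilon$-solution* if
$$|h_i(y_i)-h_j(y_j)|\le\epsilon\quad\text{and}\quad |F_{ij}(y_i,y_j)|\le\epsilon\qquad\text{for all } i\ne j .$$
A *solution* is a $0$-solution. By compactness, a sequence of $\epsilon$-solutions with $\epsilon\to0$ has a subsequence converging to a solution.

No solution has a coordinate on the boundary. Otherwise (b) would put all of its coordinates on the boundary, and by (c) the nonsingular matrix $G$ would be the Gram matrix of $m$ vectors in $\mathbb R^{m-1}$.

Write $d(x,y)=\|x-y\|$ for $x,y\in K$. Since $K$ is smooth, a neighborhood of $x_0$ can be identified with a ball in $\mathbb R^k$, with $x_0=0$, in such a way that
$$d(x,y)=|x-y|+o(|x|+|y|)\qquad\text{as }x,y\to0. \tag{1}$$
Here $|\cdot|$ is the Euclidean norm in these coordinates. Let $N$ be obtained from $K$ by replacing $x_0$ with the sphere of directions at $x_0$. Thus $N$ is a compact $k$-manifold with interior $K-\{x_0\}$, and polar coordinates give a collar of $\partial N=S^{k-1}$.

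**Lemma 2.** *Put $m=k+1$, $a_i=a_{0i}$, and*
$$g_{ij}=\frac{(v_i-v_0)\cdot(v_j-v_0)}{a_ia_j}\qquad(1\le i,j\le m).$$
*There is a $G$-system with $N_i=N$ and $h_i(x)=d(x_0,x)/a_i$, such that for any solution $(x_1,\dots,x_m)$ the points $x_0,x_1,\dots,x_m$ form a copy of $T$ inscribing $K$.*

*Proof.* The matrix $G$ is positive definite because the vectors $v_i-v_0$ are linearly independent. Setting $h_i=0$ on $\partial N$ gives functions satisfying (b).

For $i<j$ consider the closed set
$$E_{ij}=\{(x,y)\in N\times N \mid h_i(x)=h_j(y)\},$$
and denote by $t$ the common value of $h_i(x)$ and $h_j(y)$. The part of $E_{ij}$ where $t=0$ is $\partial N\times\partial N$, and there we define $F_{ij}$ by the formula in (c). Where $t>0$, put
$$F_{ij}(x,y)=\frac{a_{ij}^2-t^{-2}d(x,y)^2}{2a_ia_j}.$$

We check that $F_{ij}$ is continuous on $E_{ij}$. Suppose $(x,y)$ tends to $(u,w)\in\partial N\times\partial N$ within $E_{ij}$, with $t>0$. By (1), in the chosen coordinates $x=ta_iu+o(t)$ and $y=ta_jw+o(t)$. Using (1) again,
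$$t^{-2}d(x,y)^2\to|a_iu-a_jw|^2=a_i^2+a_j^2-2a_ia_j\,u\cdot w .$$
Since $a_{ij}^2=a_i^2+a_j^2-2a_ia_jg_{ij}$, it follows that $F_{ij}(x,y)\to u\cdot w-g_{ij}$, as required. Extend $F_{ij}$ to $N\times N$ by the Tietze extension theorem, and define $F_{ji}$ by symmetry.

At a solution the $h_i(x_i)$ have a common value $t$. It is positive because no coordinate is on the boundary. Then $d(x_0,x_i)=ta_{0i}$, and $F_{ij}(x_i,x_j)=0$ says that $d(x_i,x_j)=ta_{ij}$. $\square$

Now consider an arbitrary $G$-system. A continuous path $\sigma:[0,1]\to N_m$ is *admissible* if $\sigma(0)\in\partial N_m$ and
$$h_m(\sigma(1))\ \ge\ h_j(y)\qquad\text{for all } j<m \text{ and } y\in N_j .$$
The next lemma describes the positions left for $y_j$ when $y_m$ runs along such a path.

**Lemma 3.** *Let $\sigma$ be admissible, put $e=\sigma(0)$, and let $j<m$ and $\epsilon>0$.*

(a) *There is a compact smooth $(m-1)$-manifold $P_j\subset[0,1]\times N_j$ such that*
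$$\partial P_j=P_j\cap(\{0\}\times N_j)=\{0\}\times\partial N_j,$$
*and $|h_j(y)-h_m(\sigma(s))|\le\epsilon$ for all $(s,y)\in P_j$.*

(b) *If $m\ge3$, there is a compact smooth $(m-2)$-manifold $Z_j\subset P_j$ such that*
$$\partial Z_j=Z_j\cap\partial P_j=\{(0,u)\mid u\in S^{m-2},\ u\cdot e=g_{jm}\},$$
*and $|F_{jm}(y,\sigma(s))|\le\epsilon$ for all $(s,y)\in Z_j$.*

*Proof.* (a) Put $H(s)=h_m(\sigma(s))$. Then $H\ge0$, $H(0)=0$, and $H(1)\ge\max h_j$. Choose smooth functions $h^*$ on $N_j$ and $H^*$ on $[0,1]$ with
$$h_j<h^*<h_j+\epsilon/6,\qquad H+\epsilon/6<H^*<H+\epsilon/3 .$$
Both are positive, and $H^*(1)>\max h^*$.

Let $\tau$ be a collar coordinate for $\partial N_j$. Take $\eta>0$ so small that $2\eta$ is less than $1$, $\min h^*$ and $\min H^*$, and so that $h_j<\epsilon/3$ for $\tau\le2\eta$ and $H<\epsilon/3$ for $s\le2\eta$. Using a cutoff function, interpolate between $\tau$ and $h^*$ over $\eta\le\tau\le2\eta$. Likewise interpolate between $s$ and $H^*$ over $\eta\le s\le2\eta$. This gives smooth functions $\tilde h$ and $\tilde H$, within $\epsilon/3$ of $h_j$ and $H$, such that

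- $\tilde h=\tau$ on the collar $\tau\le\eta$, and $\tilde h>\eta$ off it;
- $\tilde H(s)=s$ for $s\le\eta$, and $\tilde H(s)>\eta$ for $s>\eta$;
- $\tilde H(1)>\max\tilde h$.

Put $A(s,y)=\tilde h(y)-\tilde H(s)$. The zeros of $A$ with $s\le\eta$ or $\tau\le\eta$ form exactly the cylinder $\{\tau=s\le\eta\}$, and $dA\neq0$ along it. There are no zeros with $s=1$. Hence the zeros with $s\ge\eta$ form a compact subset of the interior of $[0,1]\times N_j$.

Choose a bump function which equals $1$ near this compact set and is supported in the part of the interior where $s>\eta/2$. By Sard's theorem we can subtract a small multiple of it from $A$, changing $A$ by less than $\epsilon/3$, so that $0$ becomes a regular value. Let $P_j$ be the zero set of the new function. For $s\le\eta/2$ it is still the cylinder, and the rest of it lies in the interior of $[0,1]\times N_j$. So $P_j$ has the required properties.

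(b) The function $f(s,y)=F_{jm}(y,\sigma(s))$ is continuous on $P_j$. On $\partial P_j=S^{m-2}$ it equals $u\cdot e-g_{jm}$. Since $|g_{jm}|<1$, zero is a regular value of this restriction. We may therefore approximate $f$ within $\epsilon$ by a smooth function on $P_j$ which has the same boundary values and has $0$ as a regular value. Let $Z_j$ be its zero set. $\square$

**Lemma 4.** *Every $G$-system has a solution. Moreover, if $\sigma$ is an admissible path, there is a solution with $y_m$ on $\sigma$.*

*Proof.* For a given $m$, the second assertion implies the first. To see this, discard every component of every $N_i$ which does not meet the boundary. What remains is still a $G$-system. Renumber the indices, in $G$ as well, so that $\max h_m$ is the largest of the numbers $\max h_i$. A point where $h_m$ attains its maximum is now joined to $\partial N_m$ by a path, and this path is admissible.

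We prove the second assertion by induction on $m$. By compactness it is enough to find, for each $\epsilon>0$, a $2\epsilon$-solution with $y_m$ on $\sigma$. Take $e$, $P_j$ and $Z_j$ from Lemma 3.

Suppose $m=2$. Then $P_1$ is a compact $1$-manifold with exactly two boundary points, $(0,e)$ and $(0,-e)$. So it contains an arc joining them. At the two ends of this arc the continuous function $F_{12}(y,\sigma(s))$ takes the values $1-g_{12}>0$ and $-1-g_{12}<0$. It therefore vanishes at some $(s,y)\in P_1$, and $(y,\sigma(s))$ is an $\epsilon$-solution.

Suppose $m\ge3$. We make $Z_1,\dots,Z_{m-1}$ into a system with one index fewer. For $i,j<m$ put
$$c_j=\sqrt{1-g_{jm}^2},\qquad g'_{ij}=\frac{g_{ij}-g_{im}g_{jm}}{c_ic_j}.$$
Write $G$ as the Gram matrix of linearly independent unit vectors $w_1,\dots,w_m$. Then $G'=(g'_{ij})$ is the Gram matrix of the vectors $(w_j-g_{jm}w_m)/c_j$ for $j<m$. These are again linearly independent unit vectors. Hence $G'$ is positive definite and $g'_{jj}=1$.

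The points of $\partial Z_j$ are the pairs $(0,u)$ with
$$u=g_{jm}\,e+c_j\,u',$$
where $u'$ is a unit vector in $e^\perp\cong\mathbb R^{m-2}$. The map $(0,u)\mapsto u'$ identifies $\partial Z_j$ with $S^{m-3}$. Define
$$h'_j(s,y)=s,\qquad F'_{ij}\big((s,y),(r,z)\big)=\frac{F_{ij}(y,z)}{c_ic_j}.$$
By Lemma 3, $h'_j$ vanishes exactly on $\partial Z_j$. For $(0,u)\in\partial Z_i$ and $(0,w)\in\partial Z_j$ we have
$$F'_{ij}=\frac{u\cdot w-g_{ij}}{c_ic_j}=\frac{g_{im}g_{jm}+c_ic_j\,u'\cdot w'-g_{ij}}{c_ic_j}=u'\cdot w'-g'_{ij}.$$
Thus we have a $G'$-system.

By induction and the first paragraph of this proof, the $G'$-system has a solution. Since the $h'_j$ agree there, it has the form $(s,y_1),\dots,(s,y_{m-1})$ with a common $s$. Put $y_m=\sigma(s)$. Then $F_{ij}(y_i,y_j)=0$ for distinct $i,j<m$. By Lemma 3 we also have
$$|F_{jm}(y_j,y_m)|\le\epsilon\quad\text{and}\quad|h_j(y_j)-h_m(y_m)|\le\epsilon\qquad\text{for } j<m .$$
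Hence $(y_1,\dots,y_m)$ is a $2\epsilon$-solution of the original system. $\square$

The first statement of Theorem 1 follows from Lemmas 2 and 4.

For the second, put $R=\max_{x\in K} d(x_0,x)$. In the system of Lemma 2 we have $\max h_j=R/a_j$, and by hypothesis $a_m\le a_j$ for all $j$. So every path in $N$ from $\partial N$ to a point farthest from $x_0$ is admissible.

The solutions form a compact set, and none of their coordinates lies on $\partial N$. Hence there is a small closed coordinate ball $B$ about $x_0$ which contains neither a coordinate of a solution nor the final point of $\beta$. Let $\sigma$ run radially from $\partial N$ to the point where $\beta$ leaves $B$ for the last time, and then follow $\beta$. Lemma 4 gives a solution with $x_m$ on $\sigma$. Since $x_m\notin B$, it lies on $\beta$. This completes the proof of Theorem 1. $\square$

The proof made very little use of the embedding, and it gives the following more general result.

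**Theorem 5.** *Let $M$ be a closed connected smooth $k$-manifold, $k\geq 1$, and let $d:M\times M\to[0,\infty)$ be continuous, symmetric, and zero on the diagonal. Let $x_0\in M$ be a point such that*

(i) *formula (1) holds in some smooth coordinates centered at $x_0$, and*

(ii) *$d(x_0,x)>0$ for all $x\ne x_0$.*

*Then for any $(k+1)$-simplex $T$, with edge lengths $a_{ij}$, there are points $x_1,\dots,x_{k+1}\in M$ and a number $t>0$ such that $d(x_i,x_j)=t\,a_{ij}$ for $0\le i,j\le k+1$.*

*Proof.* The embedding of $K$ entered only through Lemma 2. There we needed the continuity and symmetry of $d$, the fact that $h_i$ vanishes only on $\partial N$, and formula (1). These are the present hypotheses. $\square$

For example, let $f:M\to\mathbb R^n$ be any continuous map. Suppose that $f$ is differentiable at the single point $x_0$ with injective derivative, and that $f(x)\neq f(x_0)$ for $x\ne x_0$. Then $d(x,y)=\|f(x)-f(y)\|$ satisfies (ii), and it satisfies (i) after a linear change of coordinates. By Rademacher's theorem this applies at almost every point of a bi-Lipschitz embedding. In particular it applies to the boundary of any convex body.

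The distance function of a Riemannian metric satisfies (1) in normal coordinates at every point. So we also have the following.

**Corollary 6.** *A closed Riemannian manifold of dimension $k\ge1$ contains a rescaled isometric copy of the vertex set of any Euclidean $(k+1)$-simplex, with a given vertex at any given point. In particular, every point belongs to a set of $k+2$ equidistant points.* $\square$

The number $k+2$ is best possible, as the round sphere shows. For the round $2$-sphere the first statement is a theorem of Gödel; see [8].

**Remark 7.** The manifold must be closed, since a flat $k$-disk is inscribed by no $(k+1)$-simplex. The simplex must be nondegenerate, since a round sphere contains no three collinear points. Condition (i) cannot be dropped either. The apex of a long thin cone is not a vertex of any equilateral triangle inscribed in the boundary of the cone.

Without smoothness the conclusion can fail even when the base point is allowed to move. Give the unit circle $C\subset\mathbb R^2$ the metric $\|x-y\|^{1/2}$. The side lengths of any triangle in this metric satisfy $c^2\le a^2+b^2$. Gottlieb and Krauthgamer [3] proved that for a finite subset of Euclidean space this metric embeds in $\mathbb R^n$ with distortion at most $1+\epsilon$, where $n$ depends only on $\epsilon$ and the doubling constant of the set. Apply this to an increasing sequence of finite sets whose union is dense in $C$, and pass to a convergent subsequence. We obtain an embedding of $C$ in $\mathbb R^n$ with the same distortion. Given an obtuse triangle $T$, the resulting continuous $1$-knot is not inscribed by $T$ when $\epsilon$ is small.

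The last example needs high codimension. For plane curves there is no such example, by [7] and [10], and this suggests the following.

**Conjecture 8.** *Every topologically embedded $k$-sphere in $\mathbb R^{k+1}$ is inscribed by every $(k+1)$-simplex.*

Theorem 1 gives a copy of $T$ on every smooth closed hypersurface approximating such a sphere. Any limit of these copies which does not collapse to a point is again a copy of $T$. We do not know how to prevent the collapse in general. The same difficulty arises in the problem of inscribing a square in a continuous plane curve.

**References**

[1] P. V. M. Blagojević and G. M. Ziegler, *Tetrahedra on deformed spheres and integral group cohomology*, arXiv:0808.3841.

[2] J. Cantarella, E. Denne and J. McCleary, *Families of similar simplices inscribed in most smoothly embedded spheres*, arXiv:2106.12063.

[3] L.-A. Gottlieb and R. Krauthgamer, *A nonlinear approach to dimension reduction*, Discrete Comput. Geom. **54** (2015), 291–315.

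[4] M. L. Gromov, *Simplexes inscribed on a hypersurface*, Math. Notes **5** (1969), 52–56.

[5] V. Guillemin and A. Pollack, *Differential Topology*, Prentice-Hall, 1974.

[6] A. Gupta and S. Rubinstein-Salzedo, *Inscribed triangles of Jordan curves in $\mathbb R^n$*, arXiv:2102.03953.

[7] E. Kronheimer and P. Kronheimer, *The tripos problem*, J. London Math. Soc. **24** (1981), 182–192.

[8] L. Liberti and C. Lavor, *Six mathematical gems from the history of distance geometry*, arXiv:1502.02816.

[9] B. Matschke, *Equivariant topology methods in discrete geometry*, Ph.D. thesis, Freie Universität Berlin, 2011.

[10] M. Meyerson, *Equilateral triangles and continuous curves*, Fund. Math. **110** (1980), 1–9.

[11] J. V. Whittaker, *A mountain-climbing problem*, Canad. J. Math. **18** (1966), 873–882.

[12] Y.-Q. Wu, *Inscribing smooth knots with regular polygons*, arXiv:math/0610867.

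[13] H. Yamabe and Z. Yujobô, *On the continuous function defined on a sphere*, Osaka Math. J. **2** (1950), 19–22.
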